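\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Dvoretzky type theorems over Grassmannians]{A classification of Dvoretzky type theorems for fields of convex bodies and polynomials over Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the symmetries that necessarily occur in some fiber of a continuous field of convex bodies (approximately), or of polynomials (exactly), over the Grassmannian of $k$-subspaces in a space of large dimension. Up to one reflection, they are the subgroups of the wreath products of $O(2)$ with the Sylow subgroups of a permutation group. This settles a problem studied by Makeev and by Burago, Ivanov, and Tabachnikov.

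We also find all the pairs $(d,k)$ for which the polynomial field conjecture considered by Dol'nikov and Karasev is true; the cases $d=2$, $k=4p^\alpha$ turn out to be among them. Both results are deduced from a necessary and sufficient condition, in terms of the Weyl group, for a representation of a compact Lie group to have the Borsuk--Ulam property.
\end{abstract}

\maketitle

\section{Introduction}

For two-dimensional sections the Dvoretzky theorem has a topological proof, which goes back to Gromov, see~\cite{mil1988}. That proof never uses the fact that the figures are sections of one body, and it applies to any continuous choice of a convex figure in every plane. It is natural to ask how much symmetry topology alone can force in dimension $k\ge 3$. This problem was studied by Makeev~\cite{mak1990} for cyclic groups and is stated for general groups in~\cite{bit2010}. In this paper we solve it completely.

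\begin{defn}
Let $G_n^k$ be the Grassmannian of linear $k$-subspaces in $\mathbb R^n$. A \emph{field of convex bodies} is a continuous choice, for every $L\in G_n^k$, of a convex body in $L$ with the origin in its interior. Fields of polynomials of degree $\le d$, and of forms of degree $d$, are defined similarly. We identify a fiber $L$ with $\mathbb R^k$ by an arbitrary isometry.
\end{defn}

\begin{defn}
Let $H\subseteq O(k)$ be a closed subgroup. A set or a polynomial is \emph{$H$-symmetric} if it is invariant under some conjugate of $H$. A body $K$ is \emph{$(H,\epsilon)$-symmetric} if it lies within Hausdorff distance $\epsilon\max_{x\in K}|x|$ of an $H$-symmetric compact convex set.
\end{defn}

\begin{defn}
Put $r=\lfloor k/2\rfloor$ and split $\mathbb R^k$ into $r$ coordinate planes and, for odd $k$, one line. For a prime $p$ let $\Sigma_r^{(p)}$ be a $p$-Sylow subgroup of the group $\Sigma_r$ permuting the planes. Put
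$$
\Gamma_2=\bigl(O(2)^r\rtimes\Sigma_r^{(2)}\bigr)\times O(k-2r),\qquad
\Gamma_p=O(2)^r\rtimes\Sigma_r^{(p)}\quad\text{for odd } p .
$$
\end{defn}

\begin{thm}
\label{symm}
For a closed subgroup $H\subseteq O(k)$ the following are equivalent:

i) For every $\epsilon>0$ there is $n$ such that every field of convex bodies over $G_n^k$ has an $(H,\epsilon)$-symmetric fiber.

ii) For every $d$ there is $n$ such that every field of polynomials of degree $\le d$ over $G_n^k$ has an $H$-symmetric fiber.

iii) $H$ is conjugate to a subgroup of $\Gamma_p$ for some prime $p$.
\end{thm}

The earlier positive results concern groups of prime order and the central symmetry (Makeev, see~\cite{mak1990,bit2010}), the maximal torus~\cite{bit2010}, and, implicitly, the $p$-toral groups~\cite{dk2011}. The implication from (iii) to (ii) is essentially the argument of~\cite{dk2011}. The main content of Theorem~\ref{symm} is the converse: nothing else can be forced. In this direction it was shown in~\cite{bit2010} that (i) fails for $H=O(k)$ when $k\ge3$ is odd, and (over oriented subspaces) when $k=4$. The same was suspected there for all larger even $k$.

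The counterexamples in Theorem~\ref{symm} use polynomials of large degree, so one may hope for more when the degree is fixed. Call a form of even degree $d$ \emph{round} if it is a multiple of $Q^{d/2}$, where $Q=x_1^2+\dots+x_k^2$. Dol'nikov and Karasev~\cite{dk2011} proved the Gromov--Milman conjecture that a form in sufficiently many variables is round on some $k$-subspace, and they considered the same statement for fields of forms~\cite[Conjecture~1]{dk2011}. It holds for $k=2$~\cite{mil1988,mak1990} and for $d=2$, $k=2p^\alpha$~\cite{dk2011}. Counterexamples for odd $k$ and for $k=4$ are discussed in~\cite{bit2010,dk2011}. Here is the complete list.

\begin{thm}
\label{round}
Let $d\ge 2$ be even, $k\ge3$, and $m\ge1$. Consider the statement: for large enough $n$, any $m$ fields of forms of degree $d$ over $G_n^k$ are simultaneously round in some fiber. It is true precisely in the following cases, where $p$ is a prime and $\alpha\ge 1$:

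a) $d=2$, $k=2p^\alpha$, and $m$ is arbitrary;

b) $d=2$, $k=4p^\alpha$ with odd $p$, and $m=1$.
\end{thm}

\begin{rem}
Case (a) is~\cite[Theorem~3]{dk2011}. Case (b) is of a different nature, since no $p$-toral subgroup of $O(k)$ is irreducible for these $k$. For one field of quadratic forms the least even dimension with a counterexample is $k=24$, while for two fields it is $k=12$.
\end{rem}

Both theorems rest on the solution of~\cite[Problem~1]{dk2011}. Given a compact Lie group $G$ and a finite-dimensional orthogonal representation $V$ with unit sphere $S(V)$, that problem asks whether there is a $G$-map $EG\to S(V)$. Here $EG$ is a contractible free $G$-$CW$-complex. A priori there are infinitely many obstructions, with coefficients in the homotopy groups of a sphere.

\begin{defn}
Let $T$ be a maximal torus of $G$, and let $W=N_G(T)/T$ be the Weyl group. It is finite and acts on the fixed subspace $V^T$. For a prime $p$ let $W_p$ be a $p$-Sylow subgroup of $W$ (trivial for large $p$), and let $P_p\subseteq N_G(T)$ be its preimage. Put
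$$
V_p=V^{P_p}=(V^T)^{W_p}.
$$
Call $p$ \emph{obstructing} if either $V_p=0$, or $V_p$ is a line whose two unit vectors lie in one $W$-orbit.
\end{defn}

\begin{thm}
\label{crit}
For a compact Lie group $G$ and its representation $V\neq0$ the following are equivalent:

i) There exists a $G$-map $EG\to S(V)$.

ii) For every $n$ some $n$-connected $G$-space has a $G$-map to $S(V)$.

iii) There exists a $G$-map $S(V)\to S(V)$ that is null-homotopic as an ordinary map.

iv) No prime is obstructing.
\end{thm}

Several ingredients of the proof are known. That $V_p=0$ is an obstruction is the Borsuk--Ulam theorem for $p$-toral groups~\cite{bcp1991,bart1992}. Equivariant maps of degree zero were constructed for particular representations by Floyd (see~\cite{cm1962}), the Hsiangs~\cite{hh1967}, and Oliver~\cite{ol1976}. For finite groups they are obtained by modifying the identity near orbits in~\cite{lea2005,cwy2020,ak2021,aku2021}, and we follow this method with the Euler characteristic in place of the size of an orbit. The use of such a map to kill all the obstructions is taken from~\cite{ak2021,aku2021}, compare also~\cite{bit2010}. The exceptional role of a fixed line of a Sylow subgroup is visible in the congruences for degrees in~\cite{aku2021,crabb2022}.

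\section{Borsuk--Ulam property in the presence of an obstructing prime}

All maps are continuous. We use the standard facts on tubular neighborhoods of orbits from~\cite{bre1972}, and the fact that a decreasing chain of closed subgroups of a compact Lie group stabilizes. We write $S=S(V)$.

In Theorem~\ref{crit}, (i) obviously implies (ii). In this section we deduce (iv) from (ii). We need the generalized Sullivan conjecture, proved in~\cite{carl1991,lan1992}.

\begin{thm*}
Let $P$ be a finite $p$-group and $X$ a finite $P$-$CW$-complex. Then the natural map $(X^P)^\wedge_p\to \mathrm{Map}_P(EP,X^\wedge_p)$ is a weak equivalence, where $(\cdot)^\wedge_p$ is the Bousfield--Kan $\mathbb F_p$-completion.
\end{thm*}

\begin{lem}
\label{finite}
Let a finite group $F$ act orthogonally on $V$, and let $P$ be a normal $p$-subgroup of $F$. Suppose that $V^F=0$ and $\dim V^P\le1$. Then for some $n$ no $n$-connected $F$-space has an $F$-map to $S$.
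\end{lem}

\begin{proof}
This is clear if $\dim V\le 1$, so let $S$ be connected. Take a model of $EF$ with finite skeleta $E_n$. Each $E_n$ maps equivariantly to any $n$-connected $F$-space. Hence, if the lemma fails, all the $E_n$ have $F$-maps to $S$.

Let $A_n$ be the set of $F$-homotopy classes of those maps $E_n\to S$ that extend to $E_{n+1}$. These sets are nonempty, and $A_0$ is a point. Two extendable maps that agree on $E_{n-1}$ have a difference cocycle, and they are homotopic on $E_n$ if it is a coboundary. So for $n\ge1$ a fiber of the restriction $A_n\to A_{n-1}$ has at most $|H^n(F;\pi_n(S))|<\infty$ elements. Thus all the $A_n$ are finite and their inverse limit is nonempty. The homotopy extension property now gives an $F$-map $f:EF\to S$.

Use $EF$ as a model of $EP$. The group $F$ acts on both sides of the equivalence in the Sullivan conjecture for $X=S$, and the equivalence is equivariant. The completion does not change the set of components, so
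$$
\pi_0\,\mathrm{Map}_P(EF,S^\wedge_p)=\pi_0(S^P)
$$
as $F$-sets. The map $f$ defines a fixed element on the left. The set on the right is either empty, or consists of two points interchanged by $F$. This is a contradiction.
\end{proof}

Now let $p$ be obstructing. It suffices to find subgroups $P\subseteq F\subseteq G$ as in Lemma~\ref{finite}.

There is a finite subgroup of $N_G(T)$ that maps onto $W$. Indeed, the class of the extension in $H^2(W;T)$ is annihilated by $|W|$, so it comes from the $|W|$-torsion subgroup of $T$. Let $T_j\subseteq T$ be the subgroup of elements of order dividing $p^j$, where $j$ is so large that $V^{T_j}=V^T$. It is normal in $N_G(T)$. Multiplying the two subgroups we obtain a finite group $K\supseteq T_j$ that maps onto $W$.

Choose a $p$-Sylow subgroup $P\subseteq K$ with image $W_p$. It contains $T_j$, and therefore $V^P=V_p$. If $V_p=0$, take $F=P$. Otherwise $V_p$ is spanned by a vector $v$, and $gv=-v$ for some $g\in K$. Both $P$ and $gPg^{-1}$ are Sylow subgroups of the stabilizer $K_v$. Multiplying $g$ by an element of $K_v$ we may assume that $g$ normalizes $P$, and we let $F$ be generated by $P$ and $g$.

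\section{Orbits of the vectors fixed by a maximal torus}

For a point $y$ of an orbit $M\subset S$ denote by $\nu_y$ the normal space of $M$ in $S$ at $y$. So $V=\mathbb Ry\oplus T_yM\oplus\nu_y$.

\begin{lem}
\label{euler}
If $x\in S(V^T)$, then $Gx\cap V^T=Wx$ and $\chi(Gx)=|Wx|$.
\end{lem}

\begin{proof}
If $gx\in V^T$, then $T$ and $g^{-1}Tg$ are maximal tori of the stabilizer $G_x$. They are conjugate in $G_x$, so $gh\in N_G(T)$ for some $h\in G_x$, and $gx\in Wx$. The second claim follows because $\chi(M)=\chi(M^T)$ for any closed $T$-manifold $M$.
\end{proof}

\begin{lem}
\label{minimal}
Let $U\subseteq V^T$ be a nonzero subspace, and let $x\in S(U)$ have a stabilizer that is minimal by inclusion among the stabilizers of the points of $S(U)$. Then $U\cap x^\perp\subseteq\nu_x$, and $G_x$ fixes $U$ pointwise. For a unit vector $u\in U\cap x^\perp$ and all small $t>0$, the points $x_t=x\cos t+u\sin t$ have stabilizer $G_x$ and lie in distinct orbits.
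\end{lem}

\begin{proof}
Put $M=Gx$. The set $M^T$ is finite, so $T_xM$ has no nonzero $T$-fixed vectors and is orthogonal to $V^T$. This gives $U\cap x^\perp\subseteq \nu_x$. For small $t$ the point $x_t$ is at spherical distance $t$ from $M$, and $x$ is its only nearest point in $M$. So these points lie in distinct orbits and $G_{x_t}\subseteq G_x$. By minimality $G_{x_t}=G_x$, and hence $G_x$ fixes $u$.
\end{proof}

Call an orbit $Gx$ \emph{movable} if $\nu_x$ contains a nonzero $G_x$-fixed vector.

\begin{lem}
\label{surgery}
Let $\dim S\ge1$, and let $M\subset S$ be an orbit of positive codimension. There is a $G$-map $S\to S$ of degree $1-\chi(M)$ that is the identity outside a given neighborhood of $M$. If $M$ is movable, then there is also such a map of degree $1+\chi(M)$.
\end{lem}

\begin{proof}
For $y\in M$ and a unit vector $u\in\nu_y$ put $e(y,u,s)=y\cos s+u\sin s$. For small $\delta$ the points with $0\le s\le2\delta$ form a tubular neighborhood of $M$. Let $\rho$ be an equivariant orthogonal automorphism of the bundle $\nu$. Define $\psi$ to be the identity outside the tube, and put
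$$
\psi(e(y,u,s))=
\begin{cases}
e\bigl(y,\rho u,\pi(1-s/\delta)\bigr), & 0\le s\le\delta,\\
e\bigl(y,u,2(s-\delta)\bigr), & \delta\le s\le2\delta .
\end{cases}
$$
This map is continuous and equivariant. We claim that
\begin{equation}
\label{degree}
\deg\psi=1-\chi(M)\det\rho .
\end{equation}

Orient the manifold of triples $(y,u,s)$ with $0<s<\pi$ so that $e$ preserves orientation for small $s$. Take a regular value $w$ of $e$ outside $M\cup(-M)$. The solutions of $e(y,u,s)=w$ correspond bijectively to the points $y\in M$ with $w\perp T_yM$, that is, to the critical points of the function $h(y)=-\langle w,y\rangle$ on $M$. Let $A_u$ be the shape operator of $M$ in $S$. The Jacobian of $e$ has the sign of
$$
\det(I\cos s-A_u\sin s),
$$
and the operator in parentheses is the Hessian of $h$ at $y$. So $h$ is a Morse function, and $e$ covers $w$ with algebraic multiplicity $\chi(M)$.

The substitution $(y,u,s)\mapsto(y,\rho u,\pi(1-s/\delta))$ multiplies the orientation by $-\det\rho$. Hence the inner tube $s\le\delta$ contributes $-\chi(M)\det\rho$ to the degree over $w$. Its complement is mapped onto $S\setminus M$ by an orientation-preserving homeomorphism and contributes $1$. This proves Equation~\ref{degree}.

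It remains to take the identity for $\rho$ or, in the movable case, the reflection along a $G_x$-fixed vector of $\nu_x$, spread over $M$ by the action of $G$.
\end{proof}

\begin{rem}
These modifications are additive. Suppose that $\varphi:S\to S$ is the identity on the tube, and we replace it by $\psi$ there. Then $\deg\varphi$ changes by $\deg\psi-1$, as one sees by splitting a fundamental cycle of $S$ into the parts inside and outside the tube.
\end{rem}

\section{Proof of Theorem~\ref{crit}}

First, let us deduce (iii) from (iv). If $V^G\neq0$, we take a constant map, so assume that $V^G=0$. Note that $V_p=V^T$ for large $p$.

Suppose that $\dim V^T=1$, and let $v$ be a unit vector of $V^T$. Large primes are not obstructing, so $Wv=\{v\}$. By Lemma~\ref{euler} we have $\chi(Gv)=1$ and $-v\notin Gv$. Since $V^G=0$, it follows that $\dim V\ge 2$ and that $Gv$ has positive codimension in $S$. Lemma~\ref{surgery} gives a map of degree zero, which is null-homotopic by the Hopf theorem.

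Now suppose that $\dim V^T\ge2$. By Lemma~\ref{euler} the action on $S$ is not transitive, so all the orbits have positive codimension. We treat two kinds of primes separately.

If $\dim V_p\ge2$, apply Lemma~\ref{minimal} to $U=V_p$. The lemma also applies to each of the points $x_t$, so we obtain infinitely many movable orbits with a common Euler characteristic $c_p=|Wx|$. The number $c_p$ is prime to $p$, because $W_p$ fixes $x$. Let $c\ge1$ be the greatest common divisor of all such $c_p$.

If $p$ divides $c$, then $V_p$ is a line, spanned by a unit vector $v_p$. The prime $p$ is not obstructing, so $v_p$ is the only $W_p$-fixed point of $Wv_p$. Therefore
$$
\chi(Gv_p)=|Wv_p|\equiv1 \pmod p .
$$
Lemma~\ref{surgery} gives a map $\psi_p$, equal to the identity away from $Gv_p$, whose degree is divisible by $p$. Let $\varphi$ be a composition of sufficiently high powers of the maps $\psi_p$ over all $p$ dividing $c$ (the identity if $c=1$). Then $c$ divides $\deg\varphi$, so $\deg\varphi$ is a finite sum of numbers of the form $\pm c_q$.

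Choose a separate movable orbit for each term of this sum, distinct from the orbits $Gv_p$. The degrees do not depend on the radii of the tubes. So we may take the tubes of the chosen movable orbits disjoint from each other and from the tubes used for the maps $\psi_p$. Then $\varphi$ is the identity on the former tubes. Modifying it there by Lemma~\ref{surgery} and the remark after it, we obtain a $G$-map of degree zero.

Finally, let us deduce (i) from (iii). Let $\varphi:S\to S$ be equivariant and null-homotopic, and let $E_n$ be the skeleta of $EG$. A $G$-map on a free cell $G\times D^j$ is the same as an ordinary map on $D^j$. Any map $\partial D^j\to S$ extends to $D^j$ after composition with $\varphi$.

Hence for every $G$-map $f:E_n\to S$ the map $\varphi\circ f$ extends to $E_{n+1}$, and so all the skeleta have $G$-maps to $S$. The same argument for the cells of $E_n\times[0,1]$ shows that $\varphi^{n+1}\circ f$ and $\varphi^{n+1}\circ f'$ are $G$-homotopic for any two $G$-maps $f,f':E_n\to S$. Denote their common class by $a_n$. The restriction of $a_{n+1}$ to $E_n$ is represented by a map of the form $\varphi^{n+1}\circ(\varphi\circ f)$, so it equals $a_n$. By the homotopy extension property the classes $a_n$ have compatible representatives, and these define a $G$-map $EG\to S$. Theorem~\ref{crit} is proved.

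\section{Proof of Theorem~\ref{round}}
\label{round-sec}

Let $V_n^k$ be the Stiefel manifold of isometric embeddings $\mathbb R^k\to\mathbb R^n$. It is an $(n-k-1)$-connected free $O(k)$-space, and it has an equivariant map to $EO(k)$. A field of bodies or polynomials over $G_n^k$ is the same as an $O(k)$-map from $V_n^k$ to the space of bodies or polynomials in $\mathbb R^k$.

For $G=O(k)$ we take $T=SO(2)^r$. Then
$$
N_G(T)=\bigl(O(2)^r\rtimes\Sigma_r\bigr)\times O(k-2r),\qquad P_2=\Gamma_2,\qquad P_p=T\rtimes\Sigma_r^{(p)}\quad\text{for odd }p .
$$

Let $U$ be the space of forms of degree $d$ on $\mathbb R^k$ modulo $Q^{d/2}$, and put $V=U^m$. A collection of $m$ fields with no common round fiber exists if and only if there is an $O(k)$-map $V_n^k\to S(V)$. By Theorem~\ref{crit}, the statement in Theorem~\ref{round} is true exactly when some prime is obstructing for $V$.

The $T$-invariant forms of even degree are the polynomials in
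$$
y_i=x_{2i-1}^2+x_{2i}^2\qquad(1\le i\le r)
$$
and, for odd $k$, in $x_k^2$. If $V^T$ has a nonzero $W$-fixed vector, then no prime is obstructing, since this vector belongs to every $V_p$. For odd $k\ge 3$ such a vector is given by $x_k^d$. For even $k\ge4$ and $d\ge4$ it is given by $y_1^{d/2}+\dots+y_r^{d/2}$.

It remains to consider $d=2$ and $k=2r$. Then $U^T$ is the hyperplane of vectors with zero sum in $\mathbb R^r$, and $W$ acts on it through $\Sigma_r$. Let $s$ be the number of orbits of $\Sigma_r^{(p)}$ on $\{1,\dots,r\}$, so that $\dim V_p=m(s-1)$. The sizes of these orbits are the powers of $p$ in the base $p$ expansion of $r$, each repeated according to its digit.

Thus $V_p=0$ exactly when $r=p^\alpha$, which is case (a). The space $V_p$ is a line exactly when $m=1$ and there are two orbits, say of sizes $a$ and $b$. This line is spanned by the vector with $a$ coordinates equal to $b$ and $b$ coordinates equal to $-a$. Its negative is a permutation of it if and only if $a=b$. This means that $r=2p^\alpha$ with odd $p$. For $\alpha\ge1$ we obtain case (b), and $\alpha=0$ gives $k=4$, which is already in case (a).

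\section{Proof of Theorem~\ref{symm}. The positive part}

Assume (iii). Let $V$ be the quotient of the space of polynomials of degree $\le d$ on $\mathbb R^k$ by the subspace of $P_p$-invariant ones, considered as a representation of $P_p$. It has no nonzero fixed vectors, so $p$ is obstructing. By Theorem~\ref{crit}, for large $n$ every $P_p$-map $V_n^k\to V$ has a zero. In other words, every field has a $P_p$-symmetric fiber. The groups $P_p$ and $\Gamma_p$ have the same orbits in $\mathbb R^k$, so this fiber is $\Gamma_p$-symmetric, and (ii) follows.

The deduction of (i) from (ii) follows~\cite{bit2010}. The support functions of the compact convex sets $K$ with $\max_{x\in K}|x|=1$ form a compact subset $\mathcal H\subset C(S^{k-1})$. The uniform distance on it is the Hausdorff distance. Let $\pi_d$ be the projection onto the spherical harmonics of degree $\le d$.

If $h_d\in\mathcal H$ and each $\pi_dh_d$ is $H$-invariant, then any limit point of the sequence $h_d$ is $H$-invariant. So for a given $\epsilon$ there is $d$ such that every $h\in\mathcal H$ with $H$-invariant $\pi_dh$ is within $\epsilon$ of an $H$-invariant element of $\mathcal H$. Given a field of bodies, normalize their support functions, apply $\pi_d$, and use (ii) for the resulting field of harmonic polynomials.

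\section{Proof of Theorem~\ref{symm}. The counterexamples}

Recall that a compact Lie group is \emph{$p$-toral} if its identity component is a torus and its group of components is a $p$-group. Every $p$-toral subgroup of $G$ is conjugate to a subgroup of $P_p$. Indeed, $\chi(G/P_p)=[W:W_p]$ is prime to $p$, so the subgroup has a fixed point in $G/P_p$, see~\cite{jmo1992}.

The first lemma is in the spirit of the characterization of $p$-toral groups in~\cite{bcp1991,bart1992}. The important point is that the cover is finite, although $EG$ has infinite dimension.

\begin{lem}
\label{cover}
For every compact Lie group $G$ the space $EG$ has a finite cover by open invariant sets $X_i$ with $G$-maps $X_i\to G/R_i$, where each $R_i$ is $p_i$-toral for some prime $p_i$.
\end{lem}

\begin{proof}
We use induction on the dimension and the number of components of $G$. If $G$ is $p$-toral for some $p$, there is nothing to prove.

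Otherwise each of the finitely many groups $P_p$ is a proper subgroup. By the Peter--Weyl theorem applied to $G/P_p$, the group $P_p$ fixes a nonzero vector in some nontrivial irreducible representation of $G$. Let $V$ be the sum of two copies of each of these representations. Then $V^G=0$, and $\dim V_p\ge2$ for all $p$. Theorem~\ref{crit} gives a $G$-map $EG\to S(V)$.

Cover $S(V)$ by finitely many open tubular neighborhoods of orbits. Their preimages form a finite open invariant cover of $EG$ by sets $Y$ with $G$-maps $Y\to G/F$, where $F$ is a proper closed subgroup depending on $Y$. Let $Z\subseteq Y$ be the preimage of the base point, so that $Y=G\times_FZ$.

As an $F$-space, $EG$ is a model of $EF$. By the inductive assumption $Z$ has a finite cover by relatively open $F$-invariant sets $Z_i$ with $F$-maps $Z_i\to F/R_i$, where $R_i$ is $p_i$-toral. The open sets $G\times_FZ_i$ cover $Y$, and they map to $G\times_F(F/R_i)=G/R_i$.
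\end{proof}

\begin{lem}
\label{harm}
Let $k\ge3$. For every prime $p$ and every $D$ there is a finite sum of spherical harmonics of degrees $>D$ on $S^{k-1}$ whose stabilizer in $O(k)$ is exactly $\Gamma_p$.
\end{lem}

\begin{proof}
Let $U_{D'}$ be the space of $P_p$-invariant sums of harmonics with degrees in $(D,D']$. The pointwise stabilizers of these spaces decrease with $D'$, so for large $D'$ they equal one group $\Gamma$. It contains $\Gamma_p$, because $P_p$ and $\Gamma_p$ have the same orbits. By Lemma~\ref{minimal} the group $\Gamma$ is the stabilizer of a single element of $U_{D'}$. It remains to show that every $g\in\Gamma$ belongs to $\Gamma_p$.

Let $f$ be a continuous $P_p$-invariant function on the sphere. Its harmonic components are $P_p$-invariant, and those of degree $>D$ are fixed by $g$. Hence $f-f\circ g^{-1}$ is a polynomial.

Suppose that $gx\notin P_px$ for a unit vector $x$. Choose $f$ with $f(x)=1$, supported in a small neighborhood of the orbit $P_px$. Then $f-f\circ g^{-1}$ equals $-1$ at $gx$. But the orbit has dimension at most $r<k-1$, so this polynomial vanishes on an open part of the sphere. This is impossible, and thus $g$ preserves every $P_p$-orbit.

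So $\mathbb R^k$ is the union, over finitely many coset representatives $\gamma$ of $P_p/T$, of the sets $\{x:\gamma^{-1}gx\in Tx\}$. These sets are algebraic, because the $T$-orbits are the common level sets of $y_1,\dots,y_r$ and, for odd $k$, of $x_k$. Therefore one of them is the whole space. The corresponding element $\gamma^{-1}g$ preserves all these functions, so it lies in $O(2)^r$. Hence $g\in\Gamma_p$.
\end{proof}

Now suppose that (iii) fails. Then $k\ge3$, since $\Gamma_2=O(k)$ for $k\le2$. Apply Lemma~\ref{cover} to $G=O(k)$. We obtain a cover $X_1,\dots,X_l$ of $EG$ and, after enlarging the groups $R_i$, $G$-maps $X_i\to G/P_{p_i}$. By Lemma~\ref{harm} choose successively finite sums of harmonics $f_1,\dots,f_l$ with stabilizers $\Gamma_{p_1},\dots,\Gamma_{p_l}$, so that no degree occurs in two of them. Consider the compact set of polynomials on the sphere
$$
\mathcal Y=\Bigl\{\sum_{i=1}^l t_i\,f_i\circ g_i^{-1}\ :\ g_i\in O(k),\ t_i\ge0,\ \sum_{i=1}^l t_i=1\Bigr\}.
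$$
A symmetry of such a sum preserves each summand, since the summands have different degrees. One of the $t_i$ is positive, so the stabilizer of the sum lies in $g_i\Gamma_{p_i}g_i^{-1}$. Hence no element of $\mathcal Y$ is $H$-symmetric.

For any $n$, pull the cover back to $V_n^k$ and take a subordinate invariant partition of unity $t_i(x)$. Write the maps to $G/P_{p_i}$ as $x\mapsto g_i(x)P_{p_i}$. Then
$$
\Phi(x)=\sum_{i=1}^l t_i(x)\,f_i\circ g_i(x)^{-1}
$$
is a well-defined $O(k)$-map $V_n^k\to\mathcal Y$.

The set $\mathcal Y$ is bounded in the $C^2$ norm. So for a small $\eta>0$ every function of $1+\eta\mathcal Y$ is the support function of a convex body lying between the balls of radii $1/2$ and $2$. The compact set $1+\eta\mathcal Y$ is disjoint from the closed set of $H$-symmetric functions in $C(S^{k-1})$. Choose $\epsilon>0$ such that the distance between these sets exceeds $2\epsilon$. The function $1+\eta\Phi$ then defines a field of convex bodies over $G_n^k$ with no $(H,\epsilon)$-symmetric fiber. The number $\epsilon$ does not depend on $n$, so (i) fails. Theorem~\ref{symm} is proved.

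\section{Sections and projections of convex bodies}

Case (b) of Theorem~\ref{round} extends the geometric corollaries of~\cite{dk2011}, for one body, to the dimensions $12,20,28,36,\dots$.

\begin{cor}
Let $k=4p^\alpha$, and let $n$ be large enough in terms of $k$. Every convex body in $\mathbb R^n$ has an orthogonal projection onto a $k$-subspace whose John ellipsoid is a Euclidean ball. It also has a $k$-dimensional section with this property through any prescribed interior point.
\end{cor}

\begin{proof}
We argue as in~\cite{dk2011}. The John ellipsoid of the projection, or of the section, varies continuously over $G_n^k$. Translated to the origin, it is the unit ball of a quadratic form. By Theorem~\ref{round} this field of forms has a round fiber.
\end{proof}

\begin{rem}
The positive results above give no explicit value of $n$, because Lemma~\ref{finite} uses a compactness argument and the Sullivan conjecture. In particular, we obtain nothing on Milman's conjectured growth of $n(d,k)$ for a single polynomial~\cite{mil1988}. Our counterexamples are fields over the Grassmannian, so they do not bear on the weak Knaster conjecture either. What Theorem~\ref{symm} shows is that any proof of a symmetry beyond the groups $\Gamma_p$ has to use more about the sections than their continuity. The recent proof of the polynomial bound in the Dvoretzky theorem~\cite{km2026}, for example, uses the convexity of the ambient body.
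\end{rem}

\begin{thebibliography}{99}

\bibitem{ak2021}
S.~Avvakumov, R.~Karasev. Envy-free division using mapping degree. // Mathematika, 67, 2021, 36--53.

\bibitem{aku2021}
S.~Avvakumov, S.~Kudrya. Vanishing of all equivariant obstructions and the mapping degree. // Discrete Comput. Geom., 66, 2021; arXiv:1910.12628.

\bibitem{bart1992}
T.~Bartsch. On the existence of Borsuk--Ulam theorems. // Topology, 31, 1992, 533--543.

\bibitem{bcp1991}
T.~Bartsch, M.~Clapp, D.~Puppe. A mountain pass theorem for actions of compact Lie groups. // J. reine angew. Math., 419, 1991, 55--66.

\bibitem{bre1972}
G.E.~Bredon. Introduction to compact transformation groups. Academic Press, 1972.

\bibitem{bit2010}
D.~Burago, S.~Ivanov, S.~Tabachnikov. Topological aspects of the Dvoretzky theorem. // J. Topol. Anal., 2, 2010; arXiv:0907.5041.

\bibitem{cwy2020}
S.~Cappell, S.~Weinberger, M.~Yan. Fixed point sets and the fundamental group II: Euler characteristics. // arXiv:2010.14988, 2020.

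\bibitem{carl1991}
G.~Carlsson. Equivariant stable homotopy and Sullivan's conjecture. // Invent. Math., 103, 1991, 497--525.

\bibitem{cm1962}
P.~Conner, D.~Montgomery. An example for $SO(3)$. // Proc. Nat. Acad. Sci. USA, 48, 1962, 1918--1922.

\bibitem{crabb2022}
M.C.~Crabb. Multivalued sections and self-maps of sphere bundles. // arXiv:2208.09637, 2022.

\bibitem{dk2011}
V.L.~Dol'nikov, R.N.~Karasev. Dvoretzky type theorems for multivariate polynomials and sections of convex bodies. // Geom. Funct. Anal., 21, 2011; arXiv:1009.0392.

\bibitem{hh1967}
W.C.~Hsiang, W.Y.~Hsiang. Differentiable actions of compact connected classical groups I. // Amer. J. Math., 89, 1967, 705--786.

\bibitem{jmo1992}
S.~Jackowski, J.~McClure, B.~Oliver. Homotopy classification of self-maps of $BG$ via $G$-actions, I, II. // Ann. of Math., 135, 1992, 183--270.

\bibitem{km2026}
B.~Klartag, S.~Moshe. A polynomial bound in Dvoretzky's theorem. // arXiv:2610.03204, 2026.

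\bibitem{lan1992}
J.~Lannes. Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire. // Publ. Math. IH\'ES, 75, 1992, 135--244.

\bibitem{lea2005}
I.J.~Leary. On finite subgroups of groups of type VF. // Geom. Topol., 9, 2005; arXiv:math/0510682.

\bibitem{mak1990}
V.V.~Makeev. The Knaster problem and almost spherical sections. // Math. USSR--Sbornik, 66(2), 1990, 431--438.

\bibitem{mil1988}
V.D.~Milman. A few observations on the connections between local theory and some other fields. // Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1317, 1988, 283--289.

\bibitem{ol1976}
R.~Oliver. A proof of the Conner conjecture. // Ann. of Math., 103, 1976, 637--644.

\end{thebibliography}
\end{document}
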